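\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tcd}{TCD}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Singularity theorems with arbitrary weight]{Cosmological singularity and splitting theorems for $N$-Bakry-\'Emery spacetimes with arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider $n$-dimensional spacetimes with a weight $f$, nonnegative timelike $N$-Bakry-\'Emery curvature, and a compact Cauchy surface of negative $f$-mean curvature. For $N=\infty$ or $N\le1$, the known singularity theorems either control $f$ along the whole normal congruence or yield just one incomplete geodesic. We prove that for $n\ge3$ and $N\in(-\infty,3-n)\cup(n,\infty]$ no hypothesis on $f$ is needed: all timelike curves to the future of the surface have uniformly bounded length in the Einstein frame metric $e^{-2f/(n-2)}g$. If the $f$-mean curvature is only nonpositive, then either the same holds or the future splits as a product. For $n\ge4$ the exponent is optimal, and an individual geodesic can be both complete and $f$-complete. The theorem fails for $4-n<N<n$. The proof averages the distance functions of a family of Cauchy surfaces and uses Liouville's theorem.
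\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M,g)$ be a smooth connected spacetime of dimension $n\ge2$, and let $f$ be a smooth function on $M$. For $N\ne n$, the $N$-Bakry-\'Emery tensor is
\begin{equation}
\ric^N_f:=\ric+\hess f-\frac{df\otimes df}{N-n}\ ,
\end{equation}
where the last term is omitted if $N=\infty$. A spacelike hypersurface with future unit normal $\nu$ and mean curvature $H=\operatorname{div}\nu$ has $f$-mean curvature $H_f:=H-\nabla_\nu f$. Throughout, Cauchy surfaces are smooth and spacelike, and timelike curves are future directed and piecewise smooth.

\begin{definition}
The condition $\tcd(0,N)$ holds if $\ric_f^N(X,X)\ge0$ for all timelike $X$. For $c>0$, the \emph{$c$-length} of a timelike curve $\sigma$ with proper time $s$ is
\[
\cL_c(\sigma):=\int_\sigma e^{-cf}\,ds\ .
\]
\end{definition}

Two values of $c$ are distinguished. A future-inextendible geodesic is \emph{future $f$-complete}, in the sense of Woolgar and Wylie \cite{WW}, when $\cL_{2/(n-1)}=\infty$. For $n\ge3$, $\cL_{1/(n-2)}$ is the length in the metric $\hat g:=e^{-2f/(n-2)}g$, which is the \emph{Einstein frame} metric of scalar-tensor gravitation \cite{Woolgar}.

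Suppose that $\tcd(0,N)$ holds and that $S$ is a compact Cauchy surface with $H_f<0$. For constant $f$, Hawking's theorem \cite{HE} says that every timelike geodesic is future incomplete. Building on work of Case \cite{Case}, Galloway and Woolgar \cite{GW} proved this for $N=\infty$ when $f$ is bounded above on $M$. The main theorem of \cite{WW} (Theorem 1.4 there) covers $N\in(-\infty,1]\cup(n,\infty]$. Unless $n<N<\infty$, it assumes that every future-complete geodesic normal to $S$ is future $f$-complete. Lu, Minguzzi and Ohta \cite[Theorem 8.13]{LMO} showed, in Finsler generality, that \emph{some} normal geodesic has finite $c$-length for every $c$ in an explicit range containing $2/(n-1)$. A low regularity version is in \cite{EMOO}. These results rest on focusing along a geodesic that maximizes the distance from $S$. When $f$ is unrestricted they say nothing about a general observer, whereas Hawking's theorem applies to all observers.

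Our first theorem applies to all observers and makes no assumption on $f$.

\begin{theorem}\label{thm:main}
Let $M$ satisfy $\tcd(0,N)$ with $N\in(-\infty,1)\cup(n,\infty]$, and let $S$ be a compact Cauchy surface with $H_f<0$. Suppose that
\begin{equation}\label{eq:c}
c>0\ ,\qquad c(n-2)\le1\ ,\qquad\text{and}\quad c(1-N)>1\ \text{ if }N<1\ .
\end{equation}
Then there is a constant $C$ such that $\cL_c(\sigma)\le C$ for every timelike curve $\sigma$ in $J^+(S)$.

In particular, if $n\ge3$ and $N\in(-\infty,3-n)\cup(n,\infty]$, then the timelike curves in $J^+(S)$ have uniformly bounded length in the Einstein frame.
\end{theorem}

Whenever \eqref{eq:c} can be met, it follows that each timelike geodesic along which $f$ is bounded above is future incomplete, however $f$ behaves elsewhere. For $n=2,3$, and $N>n$ or $N<(3-n)/2$, we may take $c=2/(n-1)$. Then \emph{every} timelike geodesic is future $f$-incomplete.

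Theorem \ref{thm:main} follows by summing an estimate that holds for all $N\le1$. Let $\tau:=d(S,\cdot)$ be the Lorentzian distance from $S$.

\begin{theorem}\label{thm:slab}
Let $M$ satisfy $\tcd(0,N)$ with $N\le1$ or $N=\infty$, and let $S$ be a compact Cauchy surface with $H_f<-\delta<0$. Put
\begin{equation}\label{eq:J}
\cJ(t):=(1+t)^{N-1}\ \text{ if }N\le1\ ,\qquad \cJ(t):=e^{-\delta t}\ \text{ if }N=\infty\ .
\end{equation}
If $c>0$ and $c(n-2)\le1$, then there is a constant $C$ such that, for every timelike curve $\sigma$ in $J^+(S)$ and every $j\ge0$,
\begin{equation}\label{eq:slab}
\cL_c\big(\sigma\cap\{j\le\tau\le j+1\}\big)\le C\,\cJ(j)^c\ .
\end{equation}
\end{theorem}

For $N=\infty$ this gives the exact rate at which the weight must grow along any observer who lives forever.

\begin{corollary}\label{cor:linear}
In Theorem \ref{thm:slab} let $N=\infty$, and let $\sigma:[0,\infty)\to J^+(S)$ be a timelike curve parametrized by proper time. Then $f(\sigma(s))>\delta s$ outside a set of finite measure. In particular, a timelike geodesic along which $f$ grows sublinearly is future incomplete.
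\end{corollary}

The rate cannot be improved, since the Einstein static universe with $f=\delta t$ satisfies $\tcd(0,\infty)$ and has $H_f=-\delta$. For comparison, the $c$-length conditions of \cite{WW,LMO} allow $f$ to grow like $\log s$ but not like a positive power of $s$.

In the borderline case we obtain a splitting theorem. In contrast to \cite[Theorem 1.9]{WW}, it assumes neither completeness nor $f$-completeness of the normal geodesics. One curve of infinite $c$-length is enough.

\begin{theorem}\label{thm:split}
Let $N$ and $c$ be as in Theorem \ref{thm:main}. Let $S$ be a compact Cauchy surface with $H_f\le0$ and induced metric $h$, and let $\tcd(0,N)$ hold on $J^+(S)$. If $\cL_c$ is unbounded on the timelike curves in $J^+(S)$, then $(J^+(S),g)$ is isometric to $([0,\infty)\times S,-dt^2+h)$, and $f$ is independent of $t$.
\end{theorem}

This is a one-sided statement. It differs in kind from the weighted timelike splitting theorems \cite{Case,WW2} and from recent work on Bartnik's conjecture (for example \cite{MO}), which assume completeness in both time directions.

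The natural common strengthening of Theorem \ref{thm:main} and \cite[Theorem 1.4]{WW} would be that every timelike geodesic is future $f$-incomplete in all dimensions. This is false, because $2/(n-1)>1/(n-2)$ for $n\ge4$ and the Einstein frame exponent is optimal. The range of $N$ is also close to optimal.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a spacetime satisfying $\tcd(0,N)$, with a compact Cauchy surface on which $H_f<0$, that contains a future-inextendible timelike geodesic $\sigma$ as described.
\begin{enumerate}
\item[(a)] $n\ge4$ and $N\ne n$: $\cL_c(\sigma)=\infty$ for every $c>1/(n-2)$. If $N<n$ or $N=\infty$, then $\sigma$ is also future complete.
\item[(b)] $n\ge3$ and $4-n<N<n$: $\sigma$ is future complete and $\cL_{1/(n-2)}(\sigma)=\infty$.
\end{enumerate}
\end{theorem}

We do not know whether the Einstein frame length is bounded when $3-n\le N\le4-n$. In four-dimensional Brans-Dicke theory, where $1+\omega=1/(N-4)$, Theorem \ref{thm:main} covers all $\omega>-6/5$ with no bound on the scalar field.

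The idea of the proof is as follows. We move $S$ in a finite-dimensional family and join each member to a point $p$ by a maximal geodesic. If $f(p)$ is very negative, these congruences are strongly compressed at $p$. By Liouville's theorem their velocities at $p$ are then widely spread, so most of them are highly boosted relative to any observer. The average of the distance functions is therefore steep exactly where $e^{-f}$ is large.

Some ingredients are borrowed. Time functions built by averaging go back to Geroch and Hawking; see \cite{CGM}. Sliding a family of test surfaces and measuring the contacts is the Alexandrov-Bakelman-Pucci method; see \cite{Cabre}. The dependence of volume comparison on the value of $f$ at the base point, found in Riemannian signature by Wylie and Yeroshkin \cite{WY}, suggested the form of our estimate.

\section{Focusing and singularities}

\subsection{The Raychaudhuri equation}

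Let $\gamma$ be a future unit speed geodesic normal to a spacelike hypersurface $\Sigma$, considered up to its first focal point. Let $J(t)$ be the Jacobian of the normal exponential map along $\gamma$, with $J(0)=1$, and put $J_f:=e^{-f\circ\gamma}J$. Write $K$ for the second fundamental form of the parallel hypersurfaces and $K^\circ$ for its tracefree part. Then $(\log J_f)'=H_f$ and
\begin{equation}\label{eq:ray}
H_f'=-\ric_f^\infty(\gamma',\gamma')-|K|^2\ .
\end{equation}
For $N<1$, completing the square turns this into
\begin{equation}\label{eq:rayN}
H_f'=\frac{H_f^2}{1-N}-\ric^N_f(\gamma',\gamma')-|K^\circ|^2-\frac{\big((N-n)H+(n-1)f'\big)^2}{(n-1)(n-N)(1-N)}\ .
\end{equation}

\begin{lemma}\label{lem:jac}
Let $\tcd(0,N)$ hold along $\gamma$, and let $H_f(t_0)\le-\delta\le0$. For $t\ge t_0$ up to the first focal point, $H_f(t)\le0$ and
\[
\frac{J_f(t)}{J_f(t_0)}\le
\begin{cases}
e^{-\delta(t-t_0)}\ ,&N=\infty\ ,\\
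\big(1+\frac{\delta(t-t_0)}{1-N}\big)^{N-1}\ ,&N<1\ ,\\
1\ ,&N=1\ .
\end{cases}
\]
\end{lemma}

\begin{proof}
In the three cases we have $H_f'\le0$, $H_f'\le H_f^2/(1-N)$, and $H_f'\le-H_f(H+f')/(n-1)$, respectively. Compare with the solution of the corresponding equation and integrate.
\end{proof}

In the rest of this section, $\cJ$ is one of the functions in \eqref{eq:J}. We use only that it is positive, continuous and nonincreasing, and that $\cJ(t)\le C\cJ(t+1)$.

\begin{definition}
A compact Cauchy surface $\Sigma$ has \emph{stable decay $\cJ$} if there is a constant $C$ with the following property. For every hypersurface sufficiently $C^2$-close to $\Sigma$, we have $J_f(t)\le C\cJ(t)$ along each future normal geodesic, up to its first focal point.
\end{definition}

\subsection{A family of Cauchy surfaces}

Let $\Sigma$ be a compact Cauchy surface with stable decay $\cJ$, and write $\tau=d(\Sigma,\cdot)$. Choose a Gaussian collar $[-\epsilon,\epsilon]\times\Sigma$ with $\epsilon\le1/2$, on which $g=-dt^2+h_t$. An inextendible timelike curve passes through the collar exactly once, from $t=-\epsilon$ to $t=\epsilon$, and spends proper time at most $1$ there. In particular, every spacelike graph in the collar is a Cauchy surface. Put $M_0:=I^+(\{t=\epsilon\})$.

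Fix an embedding $\Phi:\Sigma\to\mathbb R^l$. For $\xi$ in a small closed ball $B\subset\mathbb R^l$ about $0$, let
\[
\Sigma_\xi:=\{t=\xi\cdot\Phi(x)\}\ ,\qquad \tau_\xi:=d(\Sigma_\xi,\cdot)\ .
\]
Since $d$ is continuous and $\Sigma$ is compact, $\tau_\xi(p)$ is jointly continuous in $(\xi,p)$. Extending or truncating curves inside the collar gives
\begin{equation}\label{eq:close}
|\tau_\xi-\tau|\le1\quad\text{on }M_0\ .
\end{equation}

We use the following standard facts; see \cite{TG}. Every point of $I^+(\Sigma_\xi)$ is reached by a maximal normal geodesic from $\Sigma_\xi$. The cut locus has measure zero. Its complement in $I^+(\Sigma_\xi)$ is the diffeomorphic image, under the normal exponential map, of the normal segments before their cut points, and these segments have no focal points. On this complement $\tau_\xi$ is smooth, and $V_\xi:=-\nabla\tau_\xi$ is the velocity of the segments. Joint continuity of $\tau_\xi$ ensures that $V_\xi(p)$ is measurable in $(\xi,p)$.

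Let $UM$ be the bundle of future unit timelike vectors, with the Liouville measure $d\mu=dv\,d\vol$. Here $dv$ is the hyperbolic volume on the fibres.

\begin{lemma}\label{lem:liouville}
If $B$ is small enough, there is a constant $C$ such that for all Borel functions $F\ge0$ on $UM$,
\begin{equation}\label{eq:liouville}
\int_B\int_{M_0}\frac{F(V_\xi)}{e^f\cJ(\tau)}\,d\vol\,d\xi\le C\int_{UM}F\,d\mu\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_\Sigma$ be the restriction of $UM$ to $\Sigma$, with the measure $d\mu_\Sigma=|g(v,\nu)|\,dv\,dA$. Let $\gamma_v$ be the inextendible geodesic with initial velocity $v$. The geodesic flow preserves $\mu$, and each inextendible timelike geodesic crosses $\Sigma$ once. This gives Santal\'o's formula
\begin{equation}\label{eq:santalo}
\int_{UM}F\,d\mu=\int_{U_\Sigma}\int F(\gamma_v'(t))\,dt\,d\mu_\Sigma(v)\ ,
\end{equation}
where the inner integral is over the domain of $\gamma_v$.

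Define a smooth map $\Pi:B\times\Sigma\to U_\Sigma$ as follows. Take the geodesic normal to $\Sigma_\xi$ at the point over $x$, and let $\Pi(\xi,x)$ be its velocity where it crosses $\Sigma$. Then $\Pi(0,x)=\nu(x)$.

The unit normal of $\Sigma_\xi$ is $\partial_t+\operatorname{grad}(\xi\cdot\Phi)+O(|\xi|^2)$. The $t$-lines are geodesics, and the crossing occurs after time $O(|\xi|)$. Hence the derivative of $\Pi$ at $(0,x)$ in the direction $\xi$ is the vertical vector $\operatorname{grad}(\xi\cdot\Phi)(x)$. These vectors span the vertical space because $\Phi$ is an immersion. So $\Pi$ is a submersion along $\{0\}\times\Sigma$ and, after shrinking $B$, on a neighborhood of $B\times\Sigma$. By compactness,
\begin{equation}\label{eq:push}
\Pi_*(d\xi\,dA)\le C\mu_\Sigma\ .
\end{equation}

Now fix $\xi$ and integrate over $M_0$ in the normal coordinates of $\Sigma_\xi$. By stable decay and \eqref{eq:close}, the Jacobian satisfies $J=e^fJ_f\le Ce^f\cJ(\tau)$ on $M_0$ before the cut locus. The area element of $\Sigma_\xi$ is at most $C\,dA$. Therefore
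\[
\int_{M_0}\frac{F(V_\xi)}{e^f\cJ(\tau)}\,d\vol\le C\int_\Sigma\int F\big(\gamma'_{\Pi(\xi,x)}(t)\big)\,dt\,dA(x)\ .
\]
Integrate over $B$ and apply \eqref{eq:push} and \eqref{eq:santalo}.
\end{proof}

\subsection{A steep time function}

The next proposition has no curvature hypothesis.

\begin{proposition}\label{prop:steep}
Let $\Sigma$ be a compact Cauchy surface with stable decay $\cJ$. Let $c>0$ and $c(n-2)\le1$. Then \eqref{eq:slab} holds, with $\tau=d(\Sigma,\cdot)$, for all timelike curves in $J^+(\Sigma)$.
\end{proposition}

\begin{proof}
Define continuous functions on $M_0$ by
\[
T:=\frac1{|B|}\int_B\tau_\xi\,d\xi\ ,\qquad W:=\big(e^f\cJ(\tau)\big)^{-c}\ .
\]
We claim that there is an $\eta>0$ such that every timelike curve $\sigma$ in $M_0$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:steep}
T(q)-T(p)\ge\frac\eta2\int_\sigma W\,ds\ .
\end{equation}

Let $X$ be a future unit timelike vector at a point. The vectors $v\in UM$ at that point with $-g(X,v)\le R$ form a hyperbolic ball, which is empty if $R<1$. For $R\ge1$ its volume is
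\[
|S^{n-2}|\int_0^{\operatorname{arcosh}R}\sinh^{n-2}r\,dr\ .
\]
This is at most $CR^{n-2}$ if $n\ge3$, and equals $2\operatorname{arcosh}R$ if $n=2$. Since $c(n-2)\le1$, the volume is at most $CR^{1/c}$ for all $R>0$.

Now let $X$ be a smooth future unit timelike vector field on an open set $O\subset M_0$. Note that $X\tau_\xi=-g(X,V_\xi)>0$. For a Borel set $E\subset O$, apply \eqref{eq:liouville} to the function $F$ that equals $e^f\cJ(\tau)$ on the vectors $v$ over $E$ with $-g(X,v)\le\eta W$, and vanishes elsewhere. This gives
\[
\int_E\big|\{\xi\in B:X\tau_\xi\le\eta W\}\big|\,d\vol
\le C\int_Ee^f\cJ(\tau)(\eta W)^{1/c}\,d\vol=C\eta^{1/c}\vol(E)\ .
\]
The constant does not depend on $X$, $O$ or $E$. Fix $\eta$ with $C\eta^{1/c}\le|B|/2$. Since $E$ is arbitrary, at almost every point of $O$ at least half of the parameters $\xi$ satisfy $X\tau_\xi>\eta W$. Hence
\begin{equation}\label{eq:ae}
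\frac1{|B|}\int_BX\tau_\xi\,d\xi\ge\frac\eta2W\quad\text{almost everywhere in }O\ .
\end{equation}

By subdividing, it suffices to prove \eqref{eq:steep} for a short smooth segment. We may regard this segment as an integral curve of such a field $X$ in a flow box. Each $\tau_\xi$ is monotone along the integral curves, so its increment is at least the integral of its derivative. By Fubini's theorem and \eqref{eq:ae}, inequality \eqref{eq:steep} holds along almost every integral curve in the box. Both sides depend continuously on the curve, so it holds along all of them. This proves the claim.

The part of $\sigma$ in $M_0\cap\{j\le\tau\le j+1\}$ is connected, since $\tau$ increases along $\sigma$. By \eqref{eq:close}, $T$ increases by at most $3$ on this part, and there $e^{-cf}\le\cJ(j)^cW$. So its $c$-length is at most $6\eta^{-1}\cJ(j)^c$. The part of $\sigma$ outside $M_0$ lies in the compact collar, where $\tau\le\epsilon$. Its $c$-length is uniformly bounded and can be absorbed in the constant.
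\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Hypersurfaces $C^2$-close to $S$ have $H_f\le-\delta$. By Lemma \ref{lem:jac}, $S$ has stable decay $\cJ$, and Proposition \ref{prop:steep} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n<N<\infty$, then $\tcd(0,N)$ implies $\tcd(0,\infty)$. So we may assume that $N<1$ or $N=\infty$. Condition \eqref{eq:c} makes $\sum_{j\in\mathbb N}\cJ(j)^c$ finite, and we sum \eqref{eq:slab}. For $c=1/(n-2)$, the inequality $c(1-N)>1$ reads $N<3-n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Choose $\delta'>\delta$ with $H_f<-\delta'$ on $S$, and take $c=1/n$. Since $s\le\tau(\sigma(s))$, Theorem \ref{thm:slab} gives
\[
\int_0^\infty e^{-c(f(\sigma(s))-\delta s)}\,ds\le C\sum_{j=0}^\infty e^{c\delta(j+1)-c\delta'j}<\infty\ .
\]
The integrand is at least $1$ wherever $f(\sigma(s))\le\delta s$.
\end{proof}

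\section{Rigidity}

\noindent As in \cite{GW,WW}, we deform $S$ to gain a strict inequality. Here the normal geodesics may end at different times, so we cannot first move $S$ along them. Instead, we use the fact that stable decay requires strict contraction only from some time onward.

\begin{proof}[Proof of Theorem \ref{thm:split}]
The condition $\tcd(0,N)$ with $N\in(n,\infty]$ implies $\tcd(0,N')$ for every $N'<1$. We may therefore assume that $N<1$ and $c(1-N)>1$. Let $\gamma_x:[0,\theta(x))\to M$ be the future-inextendible normal geodesic from $x\in S$. By Lemma \ref{lem:jac}, $H_f\le0$ along $\gamma_x$ up to its first focal point.

\emph{Step 1: $H_f$ vanishes along every $\gamma_x$.} Suppose that $H_f(t_0)<0$ along $\gamma_{x_0}$ at some time $t_0\ge0$ before the first focal point. By continuous dependence on initial data, there are a neighborhood $O$ of $x_0$ in $S$ and constants $\delta,C>0$ with the following property. For every graph sufficiently $C^2$-close to $S$, the normal geodesics from the points over $O$ exist without focal points on $[0,t_0]$, satisfy $J_f\le C$ there, and have $H_f(t_0)\le-\delta$.

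Let $\Delta_f=\Delta-Df\cdot D$ be the weighted Laplacian of $(S,h)$. Choose a smooth function that equals $-1$ on $S\setminus O$ and has zero mean for $e^{-f}dA$. As $S$ is connected, this function is $\Delta_f\varphi$ for some $\varphi$, and after adding a constant $\varphi>0$. The $f$-mean curvature of the graphs $\{t=r\varphi\}$, in Gaussian coordinates, satisfies
\[
\frac{\partial H_f}{\partial r}\Big|_{r=0}=\Delta_f\varphi-\big(|K|^2+\ric_f^\infty(\nu,\nu)\big)\varphi\ .
\]
At the zeros of $H_f$, the expression in parentheses is nonnegative by \eqref{eq:ray} and \eqref{eq:rayN}. So the derivative is at most $-1$ at the zeros of $H_f$ in the compact set $S\setminus O$. For small $r>0$, the Cauchy surface $\Sigma=\{t=r\varphi\}\subset I^+(S)$ therefore has $H_f<0$ over $S\setminus O$.

Apply Lemma \ref{lem:jac} from time $0$ over $S\setminus O$, and from time $t_0$ over $O$. It shows that $\Sigma$ has stable decay $(1+t)^{N-1}$. By Proposition \ref{prop:steep}, $\cL_c$ is bounded on $J^+(\Sigma)$. It is also bounded in the collar between $S$ and $\Sigma$. This contradicts the hypothesis.

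\emph{Step 2: local splitting.} With $H_f\equiv0$, equation \eqref{eq:rayN} gives $K^\circ=0$ and $(N-n)H+(n-1)f'=0$. Since $H=f'$ and $N\ne1$, we get $K=0$ and $f'=0$. In particular there are no focal points. Hence $\Psi(t,x):=\gamma_x(t)$ is a local isometry from the open subset
\[
\mathcal D:=\{(t,x):0\le t<\theta(x)\}
\]
of $([0,\infty)\times S,-dt^2+h)$ onto $J^+(S)$, and $f(\Psi(t,x))=f(x)$. So $f$ is bounded on $J^+(S)$. If $\theta$ were bounded, then $\tau$ and hence $\cL_c$ would be bounded. Thus $\sup\theta=\infty$.

\emph{Step 3: global splitting.} Fix $x$, and consider the compact cones
\[
Z_a:=\{(t,y):0\le t\le a-d_h(x,y)\}\ .
\]
The set of $a\in[0,\theta(x))$ with $Z_a\subset\mathcal D$ is a relatively open interval containing $0$. Suppose that its supremum $a$ is less than $\theta(x)$. For $0\le t<a-d_h(x,y)$, the point $\gamma_y(t)$ lies in the compact set $J^+(S)\cap J^-(\gamma_x(a))$. A future-inextendible timelike curve cannot remain in this set, so $\theta(y)>a-d_h(x,y)$. Thus $Z_a\subset\mathcal D$, which contradicts openness. It follows that $\theta(y)\ge\theta(x)-d_h(x,y)$ for all $x,y$, and so $\theta\equiv\infty$.

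Finally, suppose that $\Psi(t,x)=\Psi(t',x')$. Follow $\gamma_x$ backwards from this point, and lift it to a past-directed timelike geodesic of the product starting at $(t',x')$. Since $\Psi^{-1}(S)=\{0\}\times S$, the lift reaches $\{0\}\times S$ at $x$ after time $t$, and it does so orthogonally. It is therefore a $t$-line, and $(t',x')=(t,x)$. Hence $\Psi$ is an isometry.
\end{proof}

\section{Sharpness}

\noindent Put $k:=n-2$. Both examples live on the product of an interval with $S^{n-1}$ and are invariant under the rotations fixing a pole. The worldline of the pole is then a geodesic, up to parametrization. Both carry a proper temporal function onto an open interval, so its level sets are Cauchy surfaces.

\subsection{The exponent}

Let $\psi:=f/k$, so that $g=e^{2\psi}\hat g$. The conformal transformation laws for the Ricci tensor and the Hessian give
\begin{equation}\label{eq:conf}
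\ric_f^N=\ric(\hat g)-\Big(k+\frac{k^2}{N-n}\Big)d\psi\otimes d\psi-(\Box_{\hat g}\psi)\,\hat g\ .
\end{equation}
We say that $\tcd(0,N)$ holds \emph{strictly} if this tensor is positive on all nonzero causal vectors. The next lemma lowers $\psi$ as much as we like along one worldline, while hardly changing $\hat g$.

\begin{lemma}\label{lem:well}
Let $n\ge4$. On $I\times S^{n-1}$, let $\hat g=-dt^2+h$ with $h=a(t)^2g_{S^{n-1}}$, let $\psi=\psi(t)$, and suppose that $\tcd(0,N)$ holds strictly. Let $\zeta=\beta^4$ with $0\le\beta\in C_c^\infty(I)$. Let $q=2-2\cos r$, where $r$ is the spherical distance from a pole. For $\alpha>0$ put
\begin{gather*}
\eta=\alpha^{3/2}\ ,\qquad w=q+e^{-2\zeta/\alpha}\ ,\qquad U=\frac12\log\frac w{q+1}\ ,\\
\hat g_\alpha=-e^{2(n-3)\eta U}dt^2+e^{-2\eta U}h\ ,\qquad \psi_\alpha=\psi+\alpha U\ .
\end{gather*}
Then $(\hat g_\alpha,\psi_\alpha)=(\hat g,\psi)$ wherever $\zeta=0$, and $\psi_\alpha=\psi-\zeta$ at the pole. As $\alpha\to0$, $\hat g_\alpha\to\hat g$ uniformly. For small $\alpha$, the new pair satisfies $\tcd(0,N)$ strictly.
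\end{lemma}

\begin{proof}
We have $-\zeta/\alpha\le U\le0$, with equality on the left at the pole. This proves everything except the last assertion. For that we work on the compact set $\operatorname{supp}\beta\times S^{n-1}$. Constants are independent of $\alpha$, and $o(\cdot)$ is uniform as $\alpha\to0$. Put $E:=1+\eta/w$, so that $w^{-1}\le\alpha^{-3/2}E$.

On the unit sphere, $|dq|^2=q(4-q)$ and the Laplacian of $q$ is $(n-1)(2-q)$. With $D$ and $\Delta$ referring to $h$, it follows that
\begin{equation}\label{eq:space}
|DU|\le Cw^{-1/2}\ ,\qquad |D^2U|\le\frac Cw\ ,\qquad \Delta U\ge\frac{n-3}{a^2w}-C\ .
\end{equation}
For the time derivatives, put $\chi:=e^{-2\zeta/\alpha}/w\le1$. Then
\[
\alpha U_t=-\chi\zeta'\ ,\qquad \alpha U_{tt}=-\chi\zeta''+2\chi(1-\chi)\frac{\zeta'^2}\alpha\ ,\qquad \alpha|DU_t|\le C\chi|\zeta'|w^{-1/2}\ .
\]
We have $|\zeta'|\le C\zeta^{3/4}$ and $|\zeta''|\le C\zeta^{1/2}$. Moreover, for each fixed $m>0$,
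\[
\zeta^m\chi\le\zeta^m\chi^{1/10}=\zeta^me^{-\zeta/(5\alpha)}w^{-1/10}\le C\alpha^{m-0.15}E^{0.1}\ .
\]
Consequently
\begin{gather*}
\alpha|U_t|\le C\alpha^{0.6}E^{0.1}\ ,\qquad \alpha|U_{tt}|\le C\alpha^{0.35}E^{0.1}\ ,\qquad \eta|DU_t|\le C\alpha^{0.35}E^{0.6}\ ,\\
\alpha|DU|\le C\alpha^{0.25}E^{0.5}\ ,\qquad \eta|D^2U|\le CE\ ,\qquad \eta|U|\le C\alpha^{0.5}\ .
\end{gather*}

Up to an error $o(E)$, then, the only new terms in \eqref{eq:conf} are those linear in the spatial second derivatives of $U$. In the Ricci tensor they are the same as for a static metric. The lapse contributes $(n-3)\eta(\Delta U\,dt^2-D^2U)$, and the spatial conformal factor contributes $\eta((n-3)D^2U+\Delta U\,h)$. So the tensor \eqref{eq:conf} changes by
\[
\eta\,\Delta U\big((n-3)dt^2+h\big)-\alpha e^{2\eta U}\Delta U\,\hat g_\alpha+o(E)\ .
\]

Evaluate the new tensor on a $\hat g_\alpha$-causal vector of unit length for $dt^2+h$. For small $\alpha$, the original tensor contributes at least $C^{-1}$, by strictness and compactness. By \eqref{eq:space} and $n\ge4$, the first new term is at least $C^{-1}\eta/w-C\eta$, and the second is at least $-C\alpha$. The total is at least $C^{-1}E-o(E)$, which is positive for small $\alpha$.
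\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Start from $g=-dt^2+g_{S^{n-1}}$ and $f=\delta t+t^2$ with $\delta>0$. Then $H_f=-\delta$ on $\{t=0\}$, and $\ric_f^\infty=2dt^2+k\,g_{S^{n-1}}$. If $N<n$ or $N=\infty$, then $\tcd(0,N)$ holds strictly for all $t\in\mathbb R$. If $n<N<\infty$, take $\delta$ small and restrict to $|t|<\delta$. In either case, $\hat g$ takes the form required by Lemma \ref{lem:well} after a change of time coordinate.

Choose disjoint compact intervals $I_j\subset\{t>0\}$ tending to the future end. When $t$ is unbounded, leave gaps of length $1$ between them. Apply the lemma in each $I_j$. Along the worldline $\sigma$ of the pole,
\[
e^{-cf}ds=e^{-(ck-1)(\psi-\zeta)}d\hat s\ ,
\]
where $\hat s$ is proper time in the new Einstein metric. Take $\zeta$ so large, and then $\alpha$ so small, that on some subinterval of $I_j$ we have $\psi-\zeta\le0$ and $\int e^{-(\psi-\zeta)/j}d\hat s\ge1$. If $ck>1$, then all but finitely many $I_j$ contribute at least $1$ to $\cL_c(\sigma)$. When $t$ is unbounded, the gaps make $\sigma$ future complete.
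\end{proof}

\subsection{The synthetic dimension}

In the second example the slices become long, thin spheres, and $f$ is much smaller at their tips than elsewhere.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Put $P:=n-N\in(0,2k)$. Decreasing $P$ increases $\ric_f^N$, so we may assume that $k<P<2k$. Fix $p,b\in(0,1)$ and $\alpha$ with
\[
0<\alpha<kb(1-b)\ ,\qquad p\alpha/b\ge P-k\ .
\]
This is possible because $P-k<k$. Put $a:=k(1-b)-\alpha>0$. The constants $C$ and $C_0$ below depend only on $k,P,p,b,\alpha$.

\emph{The metric.} For $\kappa\in(0,1)$, let $y(x)$ be the Jacobi sine, which solves
\[
y'^2=(1-y^2)(1-\kappa^2y^2)\ ,\qquad y''=-y(1+\kappa^2-2\kappa^2y^2)\ ,\qquad y(0)=0\ ,\quad y'(0)=1\ .
\]
We consider it on its first positive arch $[0,2x_*]$. It is odd about both endpoints and symmetric about $x_*$, and $x_*\to\infty$ as $\kappa\to1$. Put $Q:=1-y^2$. Then
\begin{equation}\label{eq:profile}
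-\frac{y''}y\ge1-\kappa^2y^2\ ,\qquad \frac{y'^2}{y'^2+y|y''|}\le Q\le|y'|\ .
\end{equation}
Let $V(x)$ be a smooth function, even about both endpoints, to be chosen later. For large $t$ define
\begin{gather*}
L=t^p\ ,\qquad y_0=t^{-p/b}\ ,\qquad z=y^2+y_0^2\ ,\qquad \rho=yz^{-b/2}\ ,\qquad A=1+\frac{L^2}{t^2}V\ ,\\
g=-A^2dt^2+L^2dx^2+\rho^2g_{S^k}\ ,\qquad f=P\log t+\frac\alpha2\log z\ .
\end{gather*}
We have $|\rho_x|\le y_0^{-b}=L$, with equality at the endpoints, about which $\rho$ is odd. So $g$ and $f$ are smooth on the product of a half-line with $S^{n-1}$. Along the geodesic $x=0$ we have $A\to1$ and
\[
f=(P-p\alpha/b)\log t\le k\log t\ .
\]
This geodesic is thus future complete and has $\cL_{1/k}=\infty$.

\emph{The curvature.} Let $\bar g=-A^2dt^2+L^2dx^2$ and $\ell=\log\rho$. The tensor $\cR:=\ric_f^N$ has no mixed base-fibre terms. On the base it equals
\[
\ric(\bar g)-k(\bar\nabla^2\ell+d\ell\otimes d\ell)+\bar\nabla^2f+P^{-1}df\otimes df\ .
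\]
On unit fibre vectors it takes the value
\[
\cR_{22}=(k-1)\rho^{-2}-\bar\Box\ell-k\,\bar g(d\ell,d\ell)+\bar g(df,d\ell)\ .
\]
Put $u:=y_0^2/z$. Then $0<u\le Q+y_0^2$ and $(1-u)/y\le z^{-1/2}$. Differentiation gives
\begin{gather*}
t\ell_t=pu\ ,\qquad tf_t=P-\frac{p\alpha}bu\ ,\qquad tu_t=-\frac{2p}bu(1-u)\ ,\\
\ell_x=(1-b+bu)\frac{y'}y\ ,\qquad f_x=\alpha(1-u)\frac{y'}y\ ,\qquad u_x=-2u(1-u)\frac{y'}y\ ,\\
-\frac{\rho_{xx}}\rho=b\big(1-b+(2+b)u\big)\frac{y'^2}z+(1-b+bu)\frac{|y''|}y\ ,\\
f_{xx}=\alpha(2u-1)\frac{y'^2}z-\alpha(1-u)\frac{|y''|}y\ .
\end{gather*}

We use the frame $e_0=\partial_t/A$, $e_1=\partial_x/L$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$. They are uniform in $x$ but may depend on $\kappa$ and $V$. The spatial components are
\begin{align*}
\cR_{11}&=L^{-2}\Big[-k\frac{\rho_{xx}}\rho+f_{xx}+\frac{f_x^2}P\Big]+O(t^{-2})\ ,\\
\cR_{22}&=L^{-2}\Big[(k-1)\frac{L^2-\rho_x^2}{\rho^2}-\frac{\rho_{xx}}\rho+f_x\ell_x\Big]+O(t^{-2})\ .
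\end{align*}
Since $\alpha<kb(1-b)$ and $a>0$, both brackets are at least $C^{-1}\mathcal M$, where
\[
\mathcal M:=\frac{y'^2}z+\frac{|y''|}y\ge1-\kappa^2\ .
\]
As $L/t\to0$, we get $\cR_{11},\cR_{22}\ge\mathcal M/(CL^2)$ for large $t$.

The mixed component is
\[
\cR_{01}=\frac1{AL}\Big[-k\ell_{tx}-k\Big(\ell_t-\frac pt\Big)\ell_x+f_{tx}+\Big(\frac{f_t}P-\frac pt\Big)f_x\Big]+O(Lt^{-3})\ .
\]
Each term in the bracket is bounded by $C(1-u)|y'|/(ty)\le C|y'|/(t\sqrt z)$. Using $z\ge y^2$ and \eqref{eq:profile}, we obtain
\[
t^2\,\cR_{01}^2/\cR_{11}\le CQ+o(1)\ .
\]

Finally, put $\mathcal AV:=V''+(k\ell_x-f_x)V'$, which is bounded uniformly in $t$. Then
\begin{align*}
t^2\cR_{00}&=\mathcal AV+t^2\Big[-\frac{L_{tt}}L-k(\ell_{tt}+\ell_t^2)+f_{tt}+\frac{f_t^2}P\Big]+o(1)\\
&\ge\mathcal AV+p(1-p)-Cu-o(1)\ .
\end{align*}
Altogether there is a constant $C_0\ge kp+p\alpha/b$, independent of $\kappa$ and $V$, such that
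\begin{equation}\label{eq:schur}
t^2\big(\cR_{00}-\cR_{01}^2/\cR_{11}\big)\ge\mathcal AV+p(1-p)-C_0Q-o(1)\ .
\end{equation}

\emph{The choice of $\kappa$ and $V$.} Let $\bar Q$ be the mean of $Q$ with respect to $y^adx$. By \eqref{eq:profile}, $\int Q\,dx\le2$. Since $x_*\to\infty$, it follows that $\bar Q\to0$ as $\kappa\to1$. Fix $\kappa$ with
\[
C_0\bar Q<\min\{p(1-p),\,P-p\}\ ,
\]
and define $V$ by
\[
V'(x)=C_0\,y(x)^{-a}\int_0^xy^a(Q-\bar Q)\,dx\ ,\qquad V(0)=0\ .
\]
This function is smooth, symmetric about $x_*$, and even about the endpoints. Since $Q$ decreases on $[0,x_*]$, we have $y'V'\ge0$ everywhere. Also $k\ell_x-f_x=(a+(kb+\alpha)u)y'/y$. Hence
\begin{equation}\label{eq:AV}
\mathcal AV\ge C_0(Q-\bar Q)\ .
\end{equation}
By \eqref{eq:schur}, $\cR$ is positive definite for large $t$. In particular $\tcd(0,N)$ holds there.

\emph{The Cauchy surface.} The function $tA$ is temporal for large $t$. We take $M$ to be the region where $tA$ exceeds a large constant. The future unit normal of its level sets is
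\[
\nu=(1+\epsilon_1)\partial_t-(1+\epsilon_2)\frac{V'}t\partial_x\ ,
\]
where $\epsilon_1,\epsilon_2$ are smooth functions of $(x,L^2/t^2)$ that vanish when the second argument is zero. Now $H_f$ is the divergence of $\nu$ with respect to the density $AL\rho^ke^{-f}$. So, by \eqref{eq:AV},
\[
tH_f=p-P+\Big(kp+\frac{p\alpha}b\Big)u-\mathcal AV+o(1)\le p-P+C_0\bar Q+o(1)\ .
\]
This is negative on all sufficiently late level sets.
\end{proof}

\section{Final remarks}

\noindent The main question left open is the interval $3-n\le N\le4-n$. There Theorem \ref{thm:slab} bounds the Einstein frame length up to distance $\tau$ by a multiple of $\int_0^{\tau+1}(1+t)^{(N-1)/(n-2)}dt$, which is only logarithmic for $N=3-n$. The example of Section 4.2 suggests that $4-n$ is the true threshold, but we have no proof. We have also not determined whether the exponent $c=1$ is optimal for $n=3$.

Curvature enters Proposition \ref{prop:steep} only through stable decay, so the method applies to other lower bounds. For instance, suppose that $n<N<\infty$, that $\ric_f^N\ge-(N-1)$ on unit timelike vectors, and that $H_f<-(N-1)$ on $S$. Then $H_f'\le N-1-H_f^2/(N-1)$, so $H_f$ stays below $-(N-1)$ and $J_f$ decays exponentially. The conclusion of Theorem \ref{thm:main} therefore holds in this de Sitter-like case as well.

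Finally, our examples satisfy a curvature inequality but are not required to solve any field equations. It would be interesting to know whether the Brans-Dicke equations enlarge the range of $c$ or of $N$.

\end{document}
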